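\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem*{thmH}{Theorem H}

\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\diag}{\mathrm{Diag}}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On Hypergeometric Diagonals of Binomial Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bostan and Yurkevich showed that products of powers of the forms $1+x_1+\cdots+x_i$ have hypergeometric diagonals, whose coefficients are products of binomial coefficients. We extend their theorem in two directions. First, we find all systems of linear forms whose diagonal is hypergeometric for every choice of exponents: they are the systems attached to rooted trees. Second, we prove Christol's conjecture for every series whose $n$th coefficient is a product of binomial coefficients times an arbitrary rational function of $n$, and we determine exactly which denominators may occur. The first result is elementary. The second uses the Hodge conjecture for CM abelian varieties, proved in a recent preprint.
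\end{abstract}

\maketitle

\section{Introduction}

The \emph{diagonal} of a power series $g=\sum g_{i_1,\dots,i_N}x_1^{i_1}\cdots x_N^{i_N}$ in $\x=(x_1,\dots,x_N)$ is
\[
\diag(g)=\sum_{n\geq0}g_{n,\dots,n}t^n .
\]
We say that $f\in\QQ\ps{t}$ \emph{is a diagonal} (in $N$ variables) if $f=\diag(g)$ for some $g\in\QQ\ps{\x}$ which is algebraic over $\QQ(\x)$. A sequence $(u_n)$, or its generating series, is \emph{hypergeometric} if $A(n)u_{n+1}=B(n)u_n$ for some polynomials $A,B$, not both zero. The standard examples are
\begin{equation}\label{eq:pFq}
{}_pF_{p-1}([\alpha_1,\dots,\alpha_p]\,;[\beta_1,\dots,\beta_{p-1}]\,;t)=\sum_{n\geq0}\frac{(\alpha_1)_n\cdots(\alpha_p)_n}{(\beta_1)_n\cdots(\beta_p)_n}\,t^n,\qquad \beta_p=1,
\end{equation}
where $(x)_n=x(x+1)\cdots(x+n-1)$. We take the parameters in $\QQ\setminus\ZZ_{\leq0}$ and count $\beta_p$ among the bottom ones. The \emph{height} of~\eqref{eq:pFq} is the number of integers among the $\beta_j$ minus the number of integers among the $\alpha_i$.

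Our starting point is the main theorem of Bostan and Yurkevich~\cite[Lemma~1, Thm.~3]{BY22}:
\begin{equation}\label{eq:BY}
\diag\Big(\prod_{i=1}^N(1+x_1+\cdots+x_i)^{b_i}\Big)=\sum_{n\geq0}\ \prod_{i=1}^N\binom{b_i+\cdots+b_N-(N-i)n}{n}\,t^n .
\end{equation}
We ask one question about each side of this identity.
\begin{itemize}
\item[(i)] Which other systems of linear forms give a hypergeometric diagonal for all exponents?
\item[(ii)] By which rational functions of $n$ can one multiply the coefficients on the right and still obtain a diagonal?
\end{itemize}
The operation in (ii) allows us to shift parameters by integers and to append pairs of parameters with integer difference. Multiplication by a polynomial preserves diagonals. Division by $n+\gamma$ is an integration, and in general it does not.

There is a conjectural answer to (ii). Every diagonal $f$ is D-finite~\cite{Lip88}. It is also \emph{globally bounded}: it converges near $0$, and $cf(c't)\in\ZZ\ps{t}$ for some non-zero integers $c,c'$. The converse was proposed in~\cite{Chr87,Chr90}.
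\begin{quote}
{\bf Christol's conjecture.} Every globally bounded D-finite series in $\QQ\ps{t}$ is a diagonal.
\end{quote}
Christol treated the series~\eqref{eq:pFq} of height one and those with integer bottom parameters. Further cases are due to Abdelaziz, Koutschan and Maillard~\cite{AKM20}, and then to Bostan and Yurkevich. As shown in~\cite[\S3.2]{BY22}, these further cases are Hadamard (term-wise) products of algebraic hypergeometric series. More recently, Harder and Kramer-Miller~\cite{HKM25} proved that the number of variables needed is at least the height.

\smallskip
Our first result answers question (i).

\begin{thm}\label{thm:1}
Let $L_1,\dots,L_m\in\QQ[\x]$ have degree at most one and constant term $1$, and suppose that every variable occurs in some $L_j$. Then $\diag(L_1^{b_1}\cdots L_m^{b_m})$ is hypergeometric for all $b\in\QQ^m$ if and only if the following holds. After rescaling, the variables are the edges of a rooted tree, and each $L_j-1$ is the sum of the edges of a path starting at the root.
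\end{thm}

Identity~\eqref{eq:BY} is the case of a tree without branching. Its proof carries over to all trees, so the substance of Theorem~\ref{thm:1} is that there are no other examples.

Our second result answers question (ii), for arbitrary products of binomial coefficients.

\begin{thm}\label{thm:2}
Let $p_i\in\ZZ$, $q_i\in\ZZ_{>0}$ and $r_i\in\QQ$ for $1\le i\le N$, and let $R\in\QQ(n)$. Let $f=\sum u_nt^n\in\QQ\ps{t}$ satisfy
\[
u_n=R(n)\prod_{i=1}^N\binom{p_in+r_i}{q_in}\qquad\text{for all large }n.
\]
Then $f$ is a diagonal if and only if it is globally bounded. In that case it is a diagonal in $N$ variables.
\end{thm}

For instance, let $h\geq3$ and $q=2^h-1$. We will see that
\begin{equation}\label{eq:Mh}
M_h(t)=\sum_{n\geq0}\frac{(1/q)_n\,(2/q)_n\,(4/q)_n\cdots(2^{h-1}/q)_n}{n!^h}\,\frac{t^n}{2n+1}
\end{equation}
is a diagonal. Yet it is not a Hadamard product of globally bounded series~\eqref{eq:pFq} of heights less than $h-1$. Thus Theorem~\ref{thm:2} cannot be obtained by taking Hadamard products of cases of bounded height.

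The proof of Theorem~\ref{thm:2} turns global boundedness into a bound on the Hodge types of a cohomology class on a product of curves, and then uses algebraic cycles to integrate that class. The cycles come from the following theorem. It is taken from a preprint, and it is used only in Lemma~\ref{lem:motive}. Theorem~\ref{thm:1} does not depend on it.

\begin{thmH}[\cite{OAI26}]
On a complex abelian variety with complex multiplication, every rational Hodge class is a rational linear combination of classes of algebraic cycles.
\end{thmH}

The link between integrality and the vanishing of Hodge numbers was found, for factorial ratios, by Rodriguez Villegas~\cite{RV19}. Asakura, Otsubo and Terasoma~\cite{AOT19} used a similar condition on Hodge types, for divisors on surfaces, to evaluate certain series ${}_3F_2(1)$.

We do not prove Christol's conjecture for all hypergeometric series. Our method needs the coefficients to factor, up to a rational function, into those of algebraic hypergeometric series. It therefore says nothing about series~\eqref{eq:pFq} without such a factorization. Also, unlike~\eqref{eq:BY}, it gives no explicit algebraic function.

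\section{General case}

In \S\ref{sec:first} and \S\ref{sec:second} we state sharper forms of the two theorems, and in \S\ref{sec:ex} we derive Theorems~\ref{thm:1} and~\ref{thm:2} from them. The lemmas are collected in \S\ref{sec:lemmas}. The proofs are completed in \S\ref{sec:pf3} and \S\ref{sec:pf4}.

\subsection{First Statement}\label{sec:first}
Let $L_j=1+\sum_{i=1}^Nc_{ij}x_i$ with $c_{ij}\in\QQ$, for $1\leq j\leq m$. Suppose that the sets $S_i=\{j: c_{ij}\neq0\}$ are non-empty. Define
\[
a_n(b)=[x_1^n\cdots x_N^n]\,L_1^{b_1}\cdots L_m^{b_m}\in\QQ[b_1,\dots,b_m].
\]
We call $(L_j)$ a \emph{tree system} if
\begin{itemize}
\item[(T1)] for each $i$, the coefficients $c_{ij}$ with $j\in S_i$ have a common value $c_i$;
\item[(T2)] any two of the sets $S_i$ are nested or disjoint.
\end{itemize}
In this case we number the variables so that $S_k\subsetneq S_i$ implies $k>i$, and we set
\[
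B_i=\sum_{j\in S_i}b_j,\qquad d_i=\#\{k>i: S_k\subseteq S_i\}.
\]

\begin{thm}\label{thm:3}
For a tree system,
\begin{equation}\label{eq:tree}
a_n(b)=\prod_{i=1}^Nc_i^n\binom{B_i-d_in}{n}.
\end{equation}
For any other system, the set of $b\in\RR^m$ such that $(a_n(b))_n$ is hypergeometric is nowhere dense.
\end{thm}

\subsection{Second Statement}\label{sec:second}
Let $\fr{x}$ be the representative of $x$ modulo $\ZZ$ in $(0,1]$. The letter $\sigma$ always denotes an integer prime to all the denominators and group orders under consideration. To the series~\eqref{eq:pFq} we attach the step functions
\[
Z_\sigma(x)=\#\{i:\fr{\sigma\alpha_i}<x\}-\#\{j:\fr{\sigma\beta_j}<x\},\qquad 0<x\leq1 .
\]
Away from the jumps, $Z_\sigma(x)+Z_{-\sigma}(1-x)$ equals the height. If the series is globally bounded, then $Z_\sigma\geq0$ for all $\sigma$~\cite{Chr87}.

We call~\eqref{eq:pFq} \emph{irreducible} if no $\alpha_i-\beta_j$ is an integer. Its differential equation then has irreducible monodromy. By~\cite[Prop.~3.3, Thm.~4.8]{BH89}, an irreducible series is algebraic if and only if every $Z_\sigma$ takes only the values $0$ and $1$. In that case the height is one, and the numbers $\fr{\sigma\alpha_i}$ and $\fr{\sigma\beta_j}$ are distinct and interlace.

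Let $f_1,\dots,f_h$ be irreducible algebraic series~\eqref{eq:pFq}, with step functions $Z_{i,\sigma}$. The $n$th coefficient of $f_i$ is $V_i(n)$, where $V_i(s)$ is the meromorphic function obtained by replacing each $(x)_n$ by $\Gamma(s+x)/\Gamma(x)$. Put $V=V_1\cdots V_h$. For $\gamma\in\QQ$, let $a(\gamma)$ be the number of $f_i$ with a top parameter in $\gamma+\ZZ$. Let $I(\gamma)$ be the set of those $i$ for which $f_i$ has no parameter at all in $\gamma+\ZZ$, and set
\[
k(\gamma)=\min_\sigma\sum_{i\in I(\gamma)}Z_{i,\sigma}(\fr{\sigma\gamma}).
\]

\begin{thm}\label{thm:4}
Let $R\in\QQ(s)$ be non-zero, and let $f=\sum u_nt^n\in\QQ\ps{t}$ satisfy $u_n=R(n)V(n)$ for all large $n$. The following are equivalent:
\begin{itemize}
\item[(a)] $f$ is a diagonal in $\max(h,1)$ variables;
\item[(b)] $f$ is globally bounded;
\item[(c)] all poles of $R(s)V(s)$ are rational, and a pole at $s=-\gamma$ has order at most $a(\gamma)+k(\gamma)$.
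\end{itemize}
\end{thm}

Shifting the sequences $V_i(n)$ and multiplying them produces poles of order $a(\gamma)$. The difficulty lies in the additional order $k(\gamma)$.

\subsection{Examples}\label{sec:ex}
\begin{enumerate}
\item Theorem~\ref{thm:1} follows from Theorem~\ref{thm:3}. Sums along paths from a root clearly form a tree system. Conversely, given a tree system, rescale so that $c_i=1$. Attach the edge $x_k$ below the edge $x_i$, where $i<k$ is maximal with $S_k\subseteq S_i$, or at the root if there is no such $i$. The variables of each $L_j$ then form a path from the root.

\item For $(1+x)^{b_1}(1+y)^{b_2}(1+x+y+z)^{b_3}$, the sets $\{1,3\}$ and $\{2,3\}$ violate (T2). The diagonal is therefore not hypergeometric for general exponents, although each form introduces a new variable. So the extension sketched after~\cite[Lemma~1]{BY22} requires the additional hypothesis (T2).

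\item Theorem~\ref{thm:2} follows from Theorem~\ref{thm:4}. Consider a sequence $\binom{pn+r}{qn}$ which is not eventually zero. Since $\binom yj=(-1)^j\binom{j-y-1}{j}$, we may assume $p>0$. By the multiplication and reflection formulas for $\Gamma$, the sequence is hypergeometric, and away from the jumps its step functions are
\[
\lfloor px-\sigma r\rfloor-\lfloor qx\rfloor-\lfloor(p-q)x-\sigma r\rfloor\in\{0,1\}.
\]
Cancel congruent top and bottom parameters, and move the others into $(0,1]$. This changes the sequence by a rational function of $n$. Up to a factor $c^n$ with $c\in\QQ^\times$, what remains is either $1$ or the coefficient sequence of an irreducible algebraic series.

\item For the series~\eqref{eq:Mh}, take $f_i=(1-t)^{-2^{i-1}/q}$ and $\gamma=1/2$. Then $Z_{i,\sigma}(1/2)=1$ exactly when the $i$th binary digit of $\fr{\sigma/q}$ is $0$. These digits have period $h$ and are not all equal. For $\sigma=-1$ there is a single $0$ in each period. Hence $k(1/2)=1$, and $M_h$ is a diagonal.

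\item Let $\ell>3$ be a prime with $\ell\equiv3\bmod 4$, and let $r$ run over the quadratic residues in $(0,\ell)$. By Theorem~\ref{thm:4} and Dirichlet's class number formula,
\[
\sum_{n\geq0}\ \prod_r\frac{(r/\ell)_n}{n!}\ \frac{t^n}{(2n+1)^k}
\]
is a diagonal if and only if $2k\leq\frac{\ell-1}{2}-\big(2-(\frac2\ell)\big)\,\mathrm{h}(-\ell)$, where $\mathrm{h}(-\ell)$ is the class number of $\QQ(\sqrt{-\ell})$. For $\ell=23$ the condition is $k\leq4$.
\end{enumerate}

\subsection{Lemmas and Proofs}\label{sec:lemmas}
The first two lemmas serve for Theorem~\ref{thm:3}. We begin by passing from numerical exponents to indeterminates.

\begin{lem}\label{lem:generic}
Suppose that the set of $b$ for which $(a_n(b))_n$ is hypergeometric is dense in some ball of $\RR^m$. Then there are $A,B\in\QQ[n,b]$, not both zero, such that $A\,a_{n+1}=B\,a_n$ for all large $n$.
\end{lem}

\begin{proof}
By~\cite{Lip88}, applied over $\QQ(b)$, there is a recurrence $\sum_{i=0}^rp_i(n,b)a_{n+i}(b)=0$ for large $n$, with polynomial coefficients and $p_0p_r\neq0$. Shrink the ball so that the leading coefficients in $n$ of $p_0$ and $p_r$ do not vanish on its closure. Choose $n_0$ so large that the recurrence holds for $n\geq n_0$ and that, throughout the ball, the roots of $p_0p_r$ have modulus less than $n_0-r$.

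Let $b$ be a point of the ball for which $a_n(b)$ is hypergeometric. If $a_n(b)$ is eventually zero, it is zero for $n\geq n_0$. Otherwise, by Petkov\v{s}ek's normal form~\cite{Pet92},
\[
a_n(b)=C(n)\prod_{j=n_0}^{n-1}z\,\frac{A_1(j)}{B_1(j)}
\]
for large $n$, and hence for all $n\geq n_0$. Here $C$ is a polynomial, and $A_1,B_1$ are monic divisors of $p_0(n,b)$ and $p_r(n-r+1,b)$.

Petkov\v{s}ek's algorithm obtains finitely many candidates for $z$, and then for $\deg C$, as roots of non-zero polynomials determined by finitely many algebraic case distinctions. So the pairs $(b,\deg C)$ lie in a constructible subset of $\CC^{m+1}$ with finite fibres over $\CC^m$, hence in a hypersurface. After shrinking the ball again, $\deg C$ is bounded.

Thus there is a $D$ such that the sequences $n^ia_n(b)$ and $n^ia_{n+1}(b)$, for $0\le i\leq D$ and $n\geq n_0$, are linearly dependent for a Zariski dense set of $b$. Their maximal minors vanish identically, so they are dependent over $\QQ(b)$.
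\end{proof}

Put $\lambda_i(u)=\sum_jc_{ij}u_j$ and $P=\lambda_1\cdots\lambda_N$. In the real affine space $u_1+\cdots+u_m=1$, call \emph{regions} the connected components of the set where $u_1\cdots u_mP(u)\neq0$. The next proof uses the relation between bounded regions and critical points studied by Varchenko~\cite{Var95}; compare also Huh's work on rational critical points~\cite{Huh14}.

\begin{lem}\label{lem:regions}
If the conclusion of Lemma~\ref{lem:generic} holds, then there is only one bounded region.
\end{lem}

\begin{proof}
Let $w=-b$ have positive entries, with sum $|w|$. Let $\mu_n(w)$ be the mean of $P^n$ for the probability measure proportional to $\prod u_j^{w_j-1}du$ on the simplex $\Delta=\{u_j>0\}$. The mean of a monomial $\prod u_j^{k_j}$ of degree $D$ is $\prod(w_j)_{k_j}/(|w|)_D$. Hence the part of degree $D$ of $\prod L_j^{-w_j}$ is $(-1)^D(|w|)_D/D!$ times the mean of $(\sum_ix_i\lambda_i(u))^D$, and
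\[
a_n(-w)=(-1)^{Nn}\frac{(|w|)_{Nn}}{n!^N}\,\mu_n(w).
\]
Therefore $A(n,w)\mu_{n+1}=B(n,w)\mu_n$ for large $n$, with new polynomials $A,B$, not both zero. Let $A_0,B_0$ be their homogeneous parts of degree $\max(\deg A,\deg B)$.

For $\nu>0$ consider
\[
\Psi(u)=\nu\log|P(u)|+\sum_jw_j\log|u_j| .
\]
On a bounded region $\Omega$, this function has negative definite Hessian and tends to $-\infty$ at the boundary. So it has a unique critical point $u^\Omega(\nu,w)$ there, which depends analytically on $(\nu,w)$.

Fix a region $\Omega\subseteq\Delta$, and let $w/|w|$ stay in a small ball inside $\Omega$. As $\nu\to0$, any point maximizing $\Psi$ on $\Delta$ tends to $w/|w|$. So for small $\nu$ the only such point is $u^\Omega$. Let $\kappa\to\infty$, with $n$ even and $n/\kappa\to\nu$. The positive measures $P^n\prod u_j^{\kappa w_j-1}du$ concentrate at $u^\Omega$, so $\mu_{n+1}(\kappa w)/\mu_n(\kappa w)\to P(u^\Omega)$. Consequently
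\begin{equation}\label{eq:crit}
A_0(\nu,w)\,P(u)=B_0(\nu,w)
\end{equation}
holds for $u=u^\Omega$ and all $(\nu,w)$ in an open set. In particular $A_0\neq0$.

The complex triples $(u,\nu,w)$ satisfying the critical point equations are parametrized by $(u,\nu,\tau)$, through $w_j=u_j(\tau-\nu\,\partial_jP/P)$. They form an irreducible variety of dimension $m+1$, in which the triples above are Zariski dense. Hence~\eqref{eq:crit} holds at all critical points.

Suppose that $\Omega'$ is another bounded region. Then $P(u^{\Omega'})=P(u^\Omega)$ for all positive $(\nu,w)$. The derivatives of the critical value $\Psi(u^\Omega)$ with respect to $\nu$ and $w_j$ are $\log|P(u^\Omega)|$ and $\log|u_j^\Omega|$. So $\Psi(u^{\Omega'})-\Psi(u^\Omega)$ is independent of $\nu$, and so are the ratios $u_j^{\Omega'}/u_j^\Omega$.

Let $\nu\to0$. Since $u^\Omega\to w/|w|\in\Omega$, the point $u^{\Omega'}$ converges to a point where $u_1\cdots u_mP\neq0$. This limit lies in $\Omega'$ and is critical for $\nu=0$. But the only critical point for $\nu=0$ is $w/|w|$, a contradiction.
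\end{proof}

The remaining lemmas serve for Theorem~\ref{thm:4}. Let $\DD_h$ be the set of complex sequences which agree, for large $n$, with the diagonal coefficients of an algebraic series in $\CC\ps{x_1,\dots,x_h}$. The following facts are standard.

\begin{lem}\label{lem:closure}
Let $h,h'\geq1$.
\begin{itemize}
\item[(1)] If $G\in\CC\ps{x_1,\dots,x_h}$ is algebraic, $v\in\ZZ_{>0}^h$ and $v'\in\ZZ^h$, then $n\mapsto[\x^{nv+v'}]G$ is in $\DD_h$.
\item[(2)] $\DD_h$ is a $\CC[n]$-module, stable under shifts, and $\DD_h\DD_{h'}\subseteq\DD_{h+h'}$.
\item[(3)] The generating series of a sequence of rational numbers in $\DD_h$ is a diagonal in $h$ variables.
\end{itemize}
\end{lem}

\begin{proof}
(1) After multiplying $G$ by a monomial, $v'$ is a positive multiple of $v$. Averaging over roots of unity and replacing $x_i^{v_i}$ by $x_i$, we reach $v=(1,\dots,1)$. The operators $G\mapsto(G-G|_{x_i=0})/x_i$ then remove $v'$. All these steps preserve algebraicity.

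(2) Use the operator $x_1\partial_{x_1}$, part (1), and products of series in disjoint variables.

(3) By~\cite[Thm.~6.2]{DL87}, the coefficients of an algebraic series $G$ occur among those of a rational series. So they lie in a finitely generated $\QQ$-algebra. Adjoin the coefficients of an equation for $G$ and the inverse of a non-zero one. Specialize this algebra to a number field, average over the conjugates, and correct finitely many terms.
\end{proof}

In the next three lemmas we fix $\gamma\in\QQ$ which is congruent modulo $\ZZ$ to no parameter of $f_1,\dots,f_h$, and we assume $k=k(\gamma)\geq1$. Let $t_i\colon C_i\to\PP^1$ be the smooth projective complex curve whose function field is generated over $\CC(t)$ by the conjugates of $t^\gamma f_i(t)$. This covering is Galois, with group $G_i$, and is unramified outside $0,1,\infty$. The conjugates span a non-trivial irreducible representation $\rho_i$ of $G_i$. We write $\rho_i^\sigma$ for its conjugate under the automorphism $\zeta\mapsto\zeta^\sigma$ of the roots of unity.

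\begin{lem}\label{lem:CW}
The representation $\rho_i^\sigma$ occurs exactly once in $H^1(C_i,\CC)$. It has Hodge type $(0,1)$ if $Z_{i,\sigma}(\fr{\sigma\gamma})=1$, and type $(1,0)$ otherwise.
\end{lem}

\begin{proof}
Drop the index $i$, let $p=\dim\rho$, and put $x=\fr{\sigma\gamma}$. Modulo $\ZZ$, the local exponents of $\rho^\sigma$ are $x-\fr{\sigma\beta_j}$ at $0$ and $\fr{\sigma\alpha_j}-x$ at $\infty$. At $1$ they are $0,\dots,0,\delta$, where $\delta=\sum\fr{\sigma\beta_j}-\sum\fr{\sigma\alpha_j}$. By interlacing, $0<\delta<1$. The representatives in $[0,1)$ of all these exponents have sum
\[
\#\{j:\fr{\sigma\beta_j}>x\}+\#\{j:\fr{\sigma\alpha_j}<x\}=p+Z_\sigma(x).
\]
By the Chevalley--Weil formula~\cite{CW34}, the multiplicity of $\rho^\sigma$ in $H^{0,1}=H^1(C,\mathcal O)$ is this sum minus $p$, that is, $Z_\sigma(x)$. By complex conjugation, its multiplicity in $H^{1,0}$ is $Z_{-\sigma}(1-x)=1-Z_\sigma(x)$.
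\end{proof}

Let $C_i^\circ$ be $C_i$ without the points above $0$ and $\infty$. Put
\[
X=\prod_iC_i^\circ\ \subset\ \overline X=\prod_iC_i,\qquad G=\prod_iG_i,\qquad t=t_1\cdots t_h\in\mathcal O(X)^\times .
\]
Let $e\in\QQ[G]$ be the sum of the central idempotents of the distinct Galois conjugates of $\rho=\rho_1\boxtimes\cdots\boxtimes\rho_h$. Define $e_i\in\QQ[G_i]$ in the same way from $\rho_i$. These idempotents are invariant under $g\mapsto g^{-1}$, and $e=e\,e_1\cdots e_h$.

We write $M(Y)$ for the Voevodsky motive, with rational coefficients, of a smooth complex variety $Y$. We refer to~\cite{MVW06} for the Gysin triangle, for duality, and for the embedding of Chow motives. The construction of $B$ below is the one by which Hazama~\cite{Haz02} and Abdulali~\cite{Abd05} deduce the general Hodge conjecture for CM abelian varieties from the usual one.

\begin{lem}\label{lem:motive}
There is a smooth projective equidimensional variety $B$ such that $eM(X)$ is a direct summand of $M(B)(k)[2k]$.
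\end{lem}

\begin{proof}
No local exponent of $\rho_i^\sigma$ at $0$ or $\infty$ is an integer. Hence $e_i$ kills the permutation representation on $C_i\setminus C_i^\circ$. By the Gysin triangle, $e_iM(C_i^\circ)\cong e_iM(C_i)$, and so $eM(X)\cong eM(\overline X)$.

The Chow motive $(C_i,e_i)$ is $h^1(A_i)$, where $A_i$ is the isogeny factor of the Jacobian cut out by $e_i$. By Lemma~\ref{lem:CW}, each eigenspace of the centre of $e_i\QQ[G_i]$ on $H^1(A_i,\CC)$ has a single Hodge type. So the Mumford--Tate group of $A_i$ is commutative, and $A_i$ has complex multiplication. Thus $(\overline X,e)$ is a summand of the Chow motive of the CM abelian variety $A=\prod A_i$.

Its cohomology $H$ lies in degree $h$. The $\rho^\sigma$-isotypic part has type $(h-z_\sigma,z_\sigma)$, where
\[
z_\sigma=\sum_iZ_{i,\sigma}(\fr{\sigma\gamma})\geq k,\qquad z_\sigma+z_{-\sigma}=h .
\]
Let $K\neq\QQ$ be a cyclotomic field containing the centre $K_0$ of $e\QQ[G]$. Define CM types $\Phi_1,\dots,\Phi_{h-2k}$ of $K$ as follows. From each pair $\{\sigma,-\sigma\}$ choose one element $\sigma$. Put $\sigma$ in the first $z_\sigma-k$ types, and $-\sigma$ in the others. Let $B_j$ be an abelian variety with CM by $K$ such that $H^{0,1}(B_j)$ is the sum of the eigenspaces in $\Phi_j$.

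Every $K$-line in $H\otimes_{K_0}K$ is a Hodge substructure isomorphic to
\[
\big(H^1(B_1)\otimes_K\cdots\otimes_KH^1(B_{h-2k})\big)(-k),
\]
the empty product being $K$. Hence $H$ is a direct summand of $H^{h-2k}(B,\QQ)(-k)$, where $B$ is a disjoint union of enough copies of $\prod B_j$.

Apply Theorem~H to $A\times\prod B_j$. It shows that the inclusion and the projection of this summand are induced by algebraic correspondences. Their composite is an endomorphism of $(\overline X,e)$ which acts as the identity on cohomology. Homologically trivial endomorphisms of the motive of an abelian variety are nilpotent~\cite[Prop.~7.5, Ex.~9.1]{Kim05}. So the composite is invertible, and the lemma follows.
\end{proof}

The next lemma is the main step. For $k=1$ it says that certain forms have rational primitives, as in the method of Bloch and Srinivas~\cite{BS83}. To integrate $k$ times at once, we use logarithmic coefficients.

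\begin{lem}\label{lem:exact}
Let $\omega$ be a regular $h$-form on $X$ with $e\omega=\omega$. There are rational $(h-1)$-forms $\eta_0,\dots,\eta_{k-1}$ and a rational $h$-form $\omega'$ on $X$ such that, identically in $\eps$,
\begin{equation}\label{eq:exact}
\omega=\Big(d+\eps\,\frac{dt}{t}\wedge\Big)\sum_{j<k}\eps^j\eta_j+\eps^k\omega' .
\end{equation}
\end{lem}

\begin{proof}
We use rational motives over a base~\cite{CD19} and their Betti realization, which commutes with the six operations on constructible objects~\cite{Ayo10}. The coordinate of $\mathbb G_m$ is a class in $H^1(\mathbb G_m,\QQ(1))$. It defines the Kummer motive $\mathcal K$ over $\mathbb G_m$, with a triangle $\QQ(1)\to\mathcal K\to\QQ$. The motive $\mathcal L=\mathcal K^{\otimes(k-1)}$ is an iterated extension of motives $\QQ(j)$ with $0\leq j\leq k-1$.

For $U\subseteq X$ open, with structure map $\pi$, put $\mathcal M(U)=\pi_\sharp t^*\mathcal L$. This motive over $\CC$ realizes to the homology of $U$ with coefficients in $t^*\mathcal L$. It is an iterated extension of the motives $M(U)(j)$, compatibly with open immersions and, for $U=X$, with the action of $G$. We claim that
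\begin{equation}\label{eq:vanish}
\varinjlim_U\ \mathrm{Hom}\big(\mathcal M(U),\,e\mathcal M(X)\big)=0,
\end{equation}
where $U$ runs over the dense open subsets of $X$.

By Lemma~\ref{lem:motive}, it suffices to treat $\mathrm{Hom}(M(U)(j),M(B)(k+j')[2k])$ for $0\leq j,j'<k$. Let $D=\dim B$. By duality for $B$ and by continuity, the limit of these groups is the motivic cohomology group
\[
H^{2D+2k}\big(B_{\CC(X)},\,\QQ(D+k+j'-j)\big).
\]
The motivic cohomology of a smooth variety vanishes when the degree exceeds the weight plus the dimension~\cite[Thm.~3.6]{MVW06}. Here this condition reads $k>j'-j$, which holds. This proves~\eqref{eq:vanish}.

So there is a dense affine open set $U$ for which $\mathcal M(U)\to e\mathcal M(X)$ is zero. Let $\Lambda$ be the complex local system on $\mathbb G_m$ whose monodromy is one unipotent Jordan block of size $k$. It is a direct summand of the dual of the realization of $\mathcal L$. Hence the restriction map $eH^h(X,t^*\Lambda)\to H^h(U,t^*\Lambda)$ is zero.

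By Deligne's comparison theorem~\cite[II.6.2]{Del70}, these cohomology groups are computed by regular forms with coefficients in $\CC[\eps]/(\eps^k)$, with differential $d+\eps\frac{dt}t\wedge$. The form $\omega$ has top degree, so it defines a class in the first group. Its vanishing on $U$ gives~\eqref{eq:exact} modulo $\eps^k$. Taking $\omega'=-\frac{dt}t\wedge\eta_{k-1}$ makes the identity exact.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:3}}\label{sec:pf3}
For a tree system we argue as in~\cite[Lemma~1]{BY22}. Rescale so that $c_i=1$. Each $S_i$ contains $S_N$ or is disjoint from it. So the forms $L_j$ with $j\in S_N$ are all equal, say to $L+x_N$, and
\[
[x_N^n]\,(L+x_N)^{B_N}=\binom{B_N}{n}L^{B_N-n}.
\]
What remains is a tree system in $N-1$ variables, in which $B_i$ has been lowered by $n$ exactly when $S_N\subseteq S_i$. Formula~\eqref{eq:tree} follows by induction.

For the second assertion, by Lemmas~\ref{lem:generic} and~\ref{lem:regions}, it suffices to find two bounded regions whenever (T1) or (T2) fails. If some $\lambda_i$ has coefficients of both signs, it cuts the simplex $\Delta$ in two. So we may assume that all $c_{ij}\geq0$. We will construct a non-empty open polyhedron, disjoint from $\Delta$, which is cut out by some of our hyperplanes. We check that it is bounded by showing that every recession direction $v$, with $\sum v_j=0$, is zero.

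Suppose that (T1) fails for $i$. Let $c=\max_jc_{ij}$ and $J=\{j:c_{ij}=c\}$, and consider
\[
u_j<0\ \ (j\in J),\qquad u_j>0\ \ (j\notin J),\qquad\lambda_i(u)>0 .
\]
This set has points near the $j$th vertex of $\Delta$, for any $j$ with $0<c_{ij}<c$. A recession direction satisfies $0\leq\lambda_i(v)=\sum_{j\notin J}(c_{ij}-c)v_j$. So $v$ vanishes outside $J$, and then $v=0$.

Suppose that (T1) holds, and that two of the sets, $S$ and $S'$, violate (T2). Write $u(S)=\sum_{j\in S}u_j$, and consider
\[
u_j<0\ \ (j\in S\cap S'),\qquad u_j>0\ \ (j\notin S\cap S'),\qquad u(S)>0,\quad u(S')>0 .
\]
This set is non-empty because $S\setminus S'$ and $S'\setminus S$ are non-empty. A recession direction satisfies
\[
0\leq v(S)+v(S')=v(S\cap S')-\sum_{j\notin S\cup S'}v_j .
\]
So $v$ vanishes on $S\cap S'$. Then $v\geq0$, and hence $v=0$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:4}}\label{sec:pf4}
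Diagonals are globally bounded, so (a) implies (b).

\smallskip
\emph{(b) implies (c).} Assume that (c) fails. We show that infinitely many primes divide denominators of the $u_n$.

Suppose first that the denominator of $R$ has an irreducible factor $Q\in\ZZ[s]$ of degree at least two. By Nagell's theorem~\cite{Nag21}, the largest prime factor of $\prod_{n\leq x}Q(n)$, divided by $x$, tends to infinity. So there are integers $n\to\infty$ and primes $\ell\mid Q(n)$ with $\ell/n\to\infty$. Eventually $V(n)$ is an $\ell$-adic unit. So is the numerator of $R$ at $n$, as it is coprime to $Q$. Thus $v_\ell(u_n)<0$.

Suppose next that $RV$ has a pole of order greater than $a(\gamma)+k(\gamma)$ at $-\gamma\in\QQ$. Replacing $u_n$ by $u_{n+j}$, we may assume that $\gamma$ exceeds all the parameters. Let $a'$ be the number of $f_i$ with a bottom parameter in $\gamma+\ZZ$. The order of vanishing of $V$ at $-\gamma$ is $a'-a(\gamma)$. Hence $R$ has a pole of order greater than $a'+k(\gamma)$ there.

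Choose $\sigma$ attaining the minimum $k(\gamma)$. Let $\ell$ be a large prime with $\ell\sigma\equiv1$ modulo the denominators, and put $n=\ell\fr{\sigma\gamma}-\gamma$, an integer in $(0,\ell)$. For a parameter $x$, the only $j\in[0,\ell)$ with $v_\ell(x+j)>0$ is $j=\ell\fr{\sigma x}-x$, and that valuation is $1$. Since $\gamma>x$, we have $j<n$ exactly when $\fr{\sigma x}<\fr{\sigma\gamma}$. Therefore
\[
v_\ell(V(n))=\sum_{i=1}^hZ_{i,\sigma}(\fr{\sigma\gamma})=a'+k(\gamma),
\]
because $Z_{i,\sigma}$ equals $0$ at a top parameter and $1$ at a bottom one. As $v_\ell(n+\gamma)=1$, we obtain $v_\ell(u_n)<0$. There are infinitely many such $\ell$ by Dirichlet's theorem.

\smallskip
\emph{(c) implies (a).} If $h=0$, then $R$ is a polynomial and $f$ is rational. Let $h\geq1$, and put
\[
\mathcal J=\{S\in\QQ(s): (S(n)V(n))_n\in\DD_h\}.
\]
This is a $\QQ[s]$-module containing $1$. We claim that for each $\gamma\in\QQ$ there is $S_\gamma\in\mathcal J$ such that $S_\gamma V$ has order exactly $-a(\gamma)-k(\gamma)$ at $-\gamma$.

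The claim suffices. Indeed, the ideal $\{Q\in\QQ[s]:QR\in\mathcal J\}$ contains the denominator of $R$, whose roots are rational. For each $\gamma$ it also contains the denominator of $R/S_\gamma$, which by (c) does not vanish at $-\gamma$. So it is the unit ideal, $R\in\mathcal J$, and Lemma~\ref{lem:closure}(3) gives (a).

To prove the claim, write $I=I(\gamma)$ and $k=k(\gamma)$. We choose functions $E_i\in\QQ(s)V_i$ whose values at large integers are the coefficients of an algebraic series. For $i\notin I$, let $E_i$ be an integer translate of $V_i$. We take it with a simple pole at $-\gamma$ if $f_i$ has a top parameter in $\gamma+\ZZ$, and with neither a zero nor a pole at $-\gamma$ otherwise.

For $i\in I$, put $g_i=t^{j}(1-t)^{\kappa}f_i$, with $\kappa\in\NN$ so large that all branches of $g_i$ are bounded at $t=1$. The coefficients of $g_i$ are the values of
\[
E_i(s)=\sum_{l}(-1)^l\binom{\kappa}{l}V_i(s-j-l).
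\]
This is a non-zero rational multiple of $V_i$, since $f_i$ is not rational. On $-\gamma+\ZZ$ it has no poles and finitely many zeros. We choose $j\in\NN$ so that $E_i(-\gamma)\neq0$.

Now $(s+\gamma)^{-k}\prod_{i=1}^hE_i(s)$ has the required order at $-\gamma$. By Lemma~\ref{lem:closure}(2) we are done if $k=0$. If $k\geq1$, it remains to show that
\begin{equation}\label{eq:goal}
\Big((n+\gamma)^{-k}\prod_{i\in I}E_i(n)\Big)_n\in\DD_{|I|}.
\end{equation}
For this we may discard the other factors and assume $I=\{1,\dots,h\}$. The form
\[
\omega=\bigwedge_{i=1}^ht_i^\gamma g_i(t_i)\,\frac{dt_i}{t_i}
\]
is regular on $X$ and satisfies $e\omega=\omega$. So Lemma~\ref{lem:exact} applies to it.

Embed $\CC(C_i)$ in $\CC(\!(x_i)\!)$, with $t_i=x_i^D$ and $D\gamma\in\ZZ$, so that $t_i^\gamma f_i(t_i)$ has its given expansion. Write the forms in~\eqref{eq:exact} in the basis of wedge products of the $dt_i/t_i$. Their coefficients are quotients of algebraic power series in $\x$, with a common denominator $Q$.

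Let $v_0$ be the lexicographically least exponent in $Q$. By Dickson's lemma, the support of $Q$ lies in finitely many sets $v+\NN^h$ with $v$ in the support. Let $T$ be the lower triangular matrix with entries $T_{ij}=\theta^{\,i-j}$ for $j\leq i$. For a large integer $\theta$, all the vectors $T(v-v_0)$ lie in $\NN^h$. So the substitution $\x^v\mapsto\y^{Tv}$ turns $Q$ into a monomial times a unit. All our coefficients become algebraic elements of $\CC\ps{\y}[(y_1\cdots y_h)^{-1}]$. In this ring, images of the derivations $t_i\partial_{t_i}$ have constant term zero.

Set $\eps=-(n+\gamma)$ in~\eqref{eq:exact}, and multiply by the Laurent monomial $t^\eps$. This gives
\[
t^\eps\omega=d\Big(t^\eps\sum_j\eps^j\eta_j\Big)+\eps^k\,t^\eps\omega' .
\]
Let $W$ be the coefficient of $\omega'$, and let $v=T(1,\dots,1)$, a vector with positive entries. Taking constant terms, we find
\[
\prod_{i=1}^hE_i(n)=(-1)^k(n+\gamma)^k\,[\y^{D(n+\gamma)v}]\,W .
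\]
Lemma~\ref{lem:closure}(1) now gives~\eqref{eq:goal}. \hfill$\square$

\section{Number of variables and Hadamard products}

\subsection{Number of variables}
The integrations in Theorem~\ref{thm:4} cost no additional variable, and the resulting number is the least possible.

\begin{coro}\label{cor:grade}
Let $F$ be a globally bounded series~\eqref{eq:pFq} whose coefficients have the form $R(n)V_1(n)\cdots V_h(n)$ for large $n$, with $h\geq1$. Then $F$ is a diagonal in $h$ variables, and in no fewer.
\end{coro}

\begin{proof}
Theorem~\ref{thm:4} gives $h$ variables. The height is additive under products and unchanged by $R$, so $F$ has height $h$. The lower bound is then that of~\cite[\S3]{HKM25}.
\end{proof}

\subsection{Hadamard products}
We finish by showing that Theorem~\ref{thm:2} reaches beyond Hadamard products $\star$ of cases of small height.

\begin{coro}\label{cor:indec}
Let $h\geq3$, and suppose that $M_h=F_1\star\cdots\star F_r$, where the $F_j$ are globally bounded series~\eqref{eq:pFq}. Then some $F_j$ has height at least $h-1$.
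\end{coro}

\begin{proof}
The step functions of $F_j$ lie between $0$ and the height of $F_j$. Both the step functions and the heights add up to those of $M_h$. If $\sigma$ is a power of $2$ modulo $q$, the step function of $M_h$ is $0$ to the left of
\[
J=\Big[\frac1q,\ \frac12+\frac1{2q}\Big]
\]
and $h$ to the right of $J$. So for these $\sigma$, the step function of each $F_j$ jumps only in $J$.

Let $x\in\QQ/\ZZ$ be a non-zero class which occurs a different number of times at the top and at the bottom of some $F_j$. Then $\fr{\sigma x}\in J$ for all the above $\sigma$. Write $x=x'+x''$, where $x'$ has odd order and the order of $x''$ is a power of $2$. By the Chinese remainder theorem, $\fr{2^ix'+cx''}\in J$ for all $i\geq0$ and all odd $c$. As $J$ has length less than $1/2$, we get $x''\in\{0,1/2\}$.

If $x'\neq0$, its binary expansion contains the digits $10$, so some $y=\fr{2^ix'}$ lies in $(1/2,3/4)$. If $x''=1/2$, then $y-1/2\geq1/q$, and $\fr{2y+1/2}\geq1/2+2/q$ is not in $J$. So $x''=0$. Then $y$ and $2y-1$ both lie in $J$, which forces $y=2^{h-1}/q$. Thus $x$ is either $1/2$ or one of the classes $\alpha_i=2^{i-1}/q$.

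Each $\alpha_i$ can be moved by some $\sigma$ to the left end of $J$, where no downward jump is possible. So the $\alpha_i$ are distributed among the top parameters of the factors. For large $n$, the coefficients of $F_j$ are
\[
R_j(n)\Big(\frac{(1/2)_n}{n!}\Big)^{m_j}\prod_{i\in I_j}\frac{(\alpha_i)_n}{n!},
\]
where the $I_j$ partition $\{1,\dots,h\}$, $\sum m_j=0$ and $\prod R_j=1/(2n+1)$.

For $\sigma\equiv-2^l\bmod q$, exactly one $\fr{\sigma\alpha_i}$ is less than $1/2$, and the choice of $l$ prescribes which one. Hence $m_j\geq-1$ for all $j$, and $m_j\geq0$ if $I_j$ is a proper subset.

Suppose that all the $I_j$ are proper subsets. Then all $m_j=0$, and $a(1/2)=k(1/2)=0$ for each factor. By Theorem~\ref{thm:4}, no $R_j$ has a pole at $-1/2$, which is absurd. So some $I_j$ has $h$ elements, and $F_j$ has height $h+m_j\geq h-1$.
\end{proof}

\begin{thebibliography}{MVW06}

\bibitem[Abd05]{Abd05} S.~Abdulali. Hodge structures of CM-type. \emph{J. Ramanujan Math. Soc.} 20, 2005.

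\bibitem[AKM20]{AKM20} Y.~Abdelaziz, C.~Koutschan and J.-M.~Maillard. On Christol's conjecture. \emph{J. Phys. A} 53, 2020.

\bibitem[AOT19]{AOT19} M.~Asakura, N.~Otsubo and T.~Terasoma. An algebro-geometric study of special values of hypergeometric functions ${}_3F_2$. \emph{Nagoya Math. J.} 236, 2019.

\bibitem[Ayo10]{Ayo10} J.~Ayoub. Note sur les op\'erations de Grothendieck et la r\'ealisation de Betti. \emph{J. Inst. Math. Jussieu} 9, 2010.

\bibitem[BH89]{BH89} F.~Beukers and G.~Heckman. Monodromy for the hypergeometric function ${}_nF_{n-1}$. \emph{Invent. Math.} 95, 1989.

\bibitem[BS83]{BS83} S.~Bloch and V.~Srinivas. Remarks on correspondences and algebraic cycles. \emph{Amer. J. Math.} 105, 1983.

\bibitem[BY22]{BY22} A.~Bostan and S.~Yurkevich. On a class of hypergeometric diagonals. \emph{Proc. Amer. Math. Soc.} 150, 2022.

\bibitem[CD19]{CD19} D.-C.~Cisinski and F.~D\'eglise. \emph{Triangulated Categories of Mixed Motives}. Springer, 2019.

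\bibitem[Chr87]{Chr87} G.~Christol. Fonctions hyperg\'eom\'etriques born\'ees. \emph{Groupe de travail d'analyse ultram\'etrique} 14, 1986--87.

\bibitem[Chr90]{Chr90} G.~Christol. Globally bounded solutions of differential equations. In \emph{Analytic Number Theory}, Lecture Notes in Math. 1434. Springer, 1990.

\bibitem[CW34]{CW34} C.~Chevalley and A.~Weil. \"Uber das Verhalten der Integrale 1.~Gattung bei Automorphismen des Funktionenk\"orpers. \emph{Abh. Math. Sem. Univ. Hamburg} 10, 1934.

\bibitem[Del70]{Del70} P.~Deligne. \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}. Lecture Notes in Math. 163. Springer, 1970.

\bibitem[DL87]{DL87} J.~Denef and L.~Lipshitz. Algebraic power series and diagonals. \emph{J. Number Theory} 26, 1987.

\bibitem[Haz02]{Haz02} F.~Hazama. General Hodge conjecture for abelian varieties of CM-type. \emph{Proc. Japan Acad. Ser. A} 78, 2002.

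\bibitem[HKM25]{HKM25} A.~Harder and J.~Kramer-Miller. The diagonal and Hadamard grade of hypergeometric functions. arXiv:2504.10354, 2025.

\bibitem[Huh14]{Huh14} J.~Huh. Varieties with maximum likelihood degree one. \emph{J. Algebr. Stat.} 5, 2014.

\bibitem[Kim05]{Kim05} S.-I.~Kimura. Chow groups are finite dimensional, in some sense. \emph{Math. Ann.} 331, 2005.

\bibitem[Lip88]{Lip88} L.~Lipshitz. The diagonal of a D-finite power series is D-finite. \emph{J. Algebra} 113, 1988.

\bibitem[MVW06]{MVW06} C.~Mazza, V.~Voevodsky and C.~Weibel. \emph{Lecture Notes on Motivic Cohomology}. Amer. Math. Soc., 2006.

\bibitem[Nag21]{Nag21} T.~Nagell. G\'en\'eralisation d'un th\'eor\`eme de Tchebycheff. \emph{J. Math. Pures Appl.} (8) 4, 1921.

\bibitem[OAI26]{OAI26} OpenAI. The rational Hodge conjecture for CM abelian varieties. Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem[Pet92]{Pet92} M.~Petkov\v{s}ek. Hypergeometric solutions of linear recurrences with polynomial coefficients. \emph{J. Symbolic Comput.} 14, 1992.

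\bibitem[RV19]{RV19} F.~Rodriguez Villegas. Mixed Hodge numbers and factorial ratios. arXiv:1907.02722, 2019.

\bibitem[Var95]{Var95} A.~Varchenko. Critical points of the product of powers of linear functions and families of bases of singular vectors. \emph{Compositio Math.} 97, 1995.

\end{thebibliography}

\end{document}
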